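\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\uR}{^{\textup{R}}}
\newcommand{\uI}{^{\textup{I}}}
\newcommand{\uT}{^{\textup{T}}}
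\newcommand{\us}{^{\textup{s}}}
\newcommand{\ua}{^{\textup{a}}}
\newcommand{\HH}{\mathcal{H}(\Omega)}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title[Inclusions in non-self-adjoint backgrounds]{Reconstruction of inclusions in arbitrary non-self-adjoint backgrounds in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one block operator inequality reconstructs the outer shape of inclusions in the partial data anisotropic Calder\'on problem, in every dimension $d\geq2$, when the known background may be non-self-adjoint everywhere. Apart from unique continuation, which holds for all Lipschitz backgrounds, only a contrast condition near the outer inclusion boundary is needed. For coefficients with one-sided limits the condition is optimal: a jump is detected unless it preserves the surface impedance, and every jump that preserves it occurs in an invisible inclusion. No smoothness of the interface is required. We also prove that a definite jump of the self-adjoint part does not guarantee visibility, and we find the sharp constant in the required lower bound for such a jump.
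\end{abstract}
\maketitle

\noindent Keywords: anisotropic Calder\'on problem, complex conductivity, inclusion detection, monotonicity method.

\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 35J25.

\section{Introduction}

Let $\Lambda(A)$ be the Neumann-to-Dirichlet (ND) map, on an open piece $\Gamma$ of $\partial\Omega$, for the equation
\[
-\nabla\cdot(A\nabla u)=0\text{ in }\Omega,\qquad A=A\uR+\I A\uI,
\]
where $A\uR$ and $A\uI$ are self-adjoint matrix-valued functions. Given a background $A_0$ and the data $\Lambda(A_D)$, the task is to find the outer shape $D^\bullet$ of $D=\supp(A_D-A_0)$.

Garde, Johansson, and Zacharopoulos \cite[theorems 3.4 and 4.1]{GJZ26} solved this by the monotonicity method under two restrictions. First, $A_0$ has to be self-adjoint on a connected set joining $\Gamma$ to all of $\partial D^\bullet$. This excludes any background with non-zero permittivity throughout. Second, $A_D\uR-A_0\uR$ has to be definite near $\partial D^\bullet$, and large compared with a skew-adjoint part. The treatment of more general backgrounds is posed there as an open problem.

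Theorem~\ref{thm:main} removes the first restriction and weakens the second. It states that
\[
D\subseteq C\quad\text{if and only if}\quad
\begin{pmatrix}tL_C&\Theta^*\\ \Theta&tL_C'\end{pmatrix}\geq0\ \text{ for some }t>0,\qquad \Theta=\Lambda(A_D)-\Lambda(A_0),
\]
where $L_C$ and $L_C'$ are computed from $A_0$ and $A_0^*$ alone. For example, let $A_0$ be Lipschitz and let the exterior of $D^\bullet$ be locally connected along $\partial D^\bullet$. Then each of the following conditions, imposed on the inner side of $\partial D^\bullet$, is sufficient:
\begin{itemize}
\item $A_D$ is continuous, and the jump from $A_0$ to $A_D$ changes the surface impedance. For complex scalar coefficients this holds for \emph{every} non-zero jump.
\item $A_D\uR-A_0\uR\geq\frac12A_0\uI(A_0\uR)^{-1}A_0\uI+cI$ for some $c>0$, with $A_D$ only measurable.
\item $A_0\uR-A_D\uR\geq\frac12A_D\uI(A_D\uR)^{-1}A_D\uI+cI$, with $A_D$ continuous. For measurable $A_D$ the same holds with $1$ in place of $\frac12$.
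\end{itemize}
The theorem also covers semidefinite contrasts, including those of \cite{GJZ26}.

One might hope that definiteness of $A_D\uR-A_0\uR$ alone is enough, as it is for self-adjoint coefficients. Theorem~\ref{thm:sharp} shows that this is false. It also shows that $\frac12$ cannot be lowered, and that every jump preserving the impedance occurs in an inclusion with $\Lambda(A_D)=\Lambda(A_0)$. These limitations therefore apply to every reconstruction method.

Three matters are not settled here. We do not know whether the constant $1$ above can be lowered for measurable $A_D$, although it is optimal for stable detection. We obtain no inner approach, and show instead that its usual form fails for general backgrounds. Both points are explained in Appendix~\ref{app}. Finally, contrasts without a jump are only treated where the background is a constant multiple of a self-adjoint coefficient.

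\subsection{Relation to previous results}

The closest work is \cite{GJZ26}, which builds on the self-adjoint theory in \cite{GJZ25}. The monotonicity method goes back to \cite{TR,HU}, and localized potentials to \cite{Geb}. Lemma~\ref{lem:locpot} adapts their version with finitely many constraints from \cite{HPS}. Factorization methods for anisotropic or complex inclusions \cite{Kir,HS} require definiteness in the whole inclusion. For complex anisotropic coefficients, size estimates are proved in \cite{CNW}, and boundary determination within a structured class in \cite{CG}.

Combining Runge approximation with concentrating solutions is due to Isakov \cite{Isa} and Ikehata \cite{Ike98}; see \cite{Ike00,KS} for real anisotropic inclusions with regular interfaces. The surface impedance is the principal symbol of the Dirichlet-to-Neumann map, cf.~\cite{LU}. Our test says that the data can be produced by sources in $C$, an idea shared with the range test \cite{PSK}. Coupling a complex equation with its adjoint, and using null Lagrangians to bound energies, are standard in the theory of composites \cite{CheG,Mil}. The invisible inclusions are built from the complex coordinate stretching behind perfectly matched layers \cite{Ber,CW}.

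\subsection{Organization of the article}

Section~\ref{sec:forward} sets up the forward problem. The reconstruction method is stated in Section~\ref{sec:main}, and its sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:tools} develops the tools, and Sections~\ref{sec:proofmain} and~\ref{sec:proofsharp} contain the proofs of the two theorems.

\subsection{Remarks on notation}

The dot product on $\C^d$ is bilinear, and $x\otimes y=xy\uT$. Inequalities between self-adjoint matrices or operators refer to the Loewner order. For a matrix $A$ we put
\[
A\uR=\tfrac12(A+A^*),\quad A\uI=\tfrac1{2\I}(A-A^*),\quad A\us=\tfrac12(A+A\uT),\quad A\ua=\tfrac12(A-A\uT).
\]
A constant matrix $a$ is \emph{accretive} if $a\uR>0$. Supports and limits of coefficients are essential ones. The norm of $L^2(V)$ is $\norm{\,\cdot\,}_V$, and $\inner{\cdot,\cdot}$ is the inner product of $L^2(\Gamma)$, linear in its first entry. The constant $c>0$ may change between occurrences.

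\section{The forward problem}\label{sec:forward}

As in \cite{GJZ26}, $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain with connected complement, and $\Gamma\subseteq\partial\Omega$ is non-empty and open. The class $\HH$ consists of those $A\in L^\infty(\Omega)^{d\times d}$ for which $A\uR$ is uniformly positive definite. Let $L^2_\diamond(\Gamma)$ and $H^1_\diamond(\Omega)$ be the subspaces of functions with mean zero on $\Gamma$. For $f\in L^2_\diamond(\Gamma)$ there is a unique $u_f^A\in H^1_\diamond(\Omega)$ with
\[
\int_\Omega A\nabla u_f^A\cdot\ol{\nabla\phi}\di x=\inner{f,\phi}\qquad\text{for all }\phi\in H^1(\Omega),
\]
and $\Lambda(A)f=u_f^A|_\Gamma$.

We say that $A$ satisfies the \emph{unique continuation principle} (UCP) in a relatively open $U\subseteq\ol\Omega$ if the following holds for each connected relatively open $U'\subseteq U$. A solution in $U'\cap\Omega$ is zero if it vanishes on a non-empty open set, or if its Cauchy data vanish on a non-empty open part of $U'\cap\Gamma$.

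Every Lipschitz $A\in\HH$ satisfies the UCP in $\ol\Omega$. Indeed, by \cite[theorem 17.2.1]{Hor}, an elliptic operator with Lipschitz principal coefficients and bounded lower order terms has unique continuation if, for all linearly independent real $\xi,\nu$, its principal symbol at $\xi+\tau\nu$ has only simple zeros $\tau$. For accretive matrices the two zeros lie in opposite half-planes, by homotopy to $I$. Cauchy data are handled by extending $A$ across $\Gamma$.

\section{Reconstruction in non-self-adjoint backgrounds}\label{sec:main}

Let $A_0\in\HH$ be known, let $A_D\in\HH$ be unknown, and assume that $D=\supp(A_D-A_0)$ is a compact subset of $\Omega$. The \emph{outer shape} $D^\bullet$ is the complement in $\Omega$ of the component of $\Omega\setminus D$ adjacent to $\partial\Omega$. The admissible test-inclusions are
\[
\mathcal A=\{\,C\subset\Omega\mid C\text{ is compact and }\Omega\setminus C\text{ is connected}\,\}.
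\]
Write $u_f=u_f^{A_0}$, $v_g=u_g^{A_0^*}$, and $\Theta=\Lambda(A_D)-\Lambda(A_0)$. Define operators on $L^2_\diamond(\Gamma)$, and a block operator, by
\[
\inner{L_Cf,f}=\norm{\nabla u_f}_C^2,\qquad \inner{L_C'g,g}=\norm{\nabla v_g}_C^2,\qquad
\TT_C(t)=\begin{pmatrix}tL_C&\Theta^*\\ \Theta&tL_C'\end{pmatrix}.
\]
Multiplying $f$ and $g$ by complex scalars shows that $\TT_C(t)\geq0$ is equivalent to
\begin{equation}\label{eq:test}
\abs{\inner{\Theta f,g}}\leq t\,\norm{\nabla u_f}_C\norm{\nabla v_g}_C\qquad\text{for all }f,g\in L^2_\diamond(\Gamma).
\end{equation}

\begin{definition}\label{def:matched}
For $\nu,\xi\in\R^d$ put $\delta_a(\nu,\xi)=(a\nu\cdot\nu)(a\xi\cdot\xi)-(a\us\nu\cdot\xi)^2$. Two accretive matrices $a_0,a_D$ are \emph{matched along} a unit vector $\nu$ if
\[
a_0\ua\nu=a_D\ua\nu\qquad\text{and}\qquad\delta_{a_0}(\nu,\,\cdot\,)=\delta_{a_D}(\nu,\,\cdot\,).
\]
\end{definition}

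Scalars are matched only if they are equal. For $d=2$, being matched means that $a\ua$ and $\det a\us$ do not jump. The link with the surface impedance is \eqref{eq:imp} below.

\begin{definition}
Let $W_0\Subset\Omega$ be an open ball that meets $D^\bullet$. A connected component $O$ of $W_0\setminus D^\bullet$ is an \emph{approach region}. A point $p\in W_0\cap D^\bullet$ on the boundary of an open ball contained in $O$ is a \emph{contact point}, and its \emph{normal} is the unit vector from $p$ towards the centre of that ball. The \emph{inner limit} of a coefficient at $p$ is its limit as $x\to p$ with $x\notin O$.
\end{definition}

Contact points are dense in $W_0\cap\partial O$, as is seen by taking maximal balls in $O$.

\begin{assumption}\label{ass}\
\begin{enumerate}[\rm(i)]
\item $A_0$ and $A_0^*$ satisfy the UCP in $\ol\Omega\setminus D^\bullet$.
\item For each approach region $O\subset W_0$, at least one of the following options holds. Here $(j,k)$ may be either $(0,D)$ or $(D,0)$.
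\begin{enumerate}[\rm(a)]
\item At some contact point, $A_0$ and $A_D$ have inner limits that are not matched along the normal.
\item At some contact point $p$, the coefficient $A_k$ has an inner limit, and for some $c>0$
\[
A_j\uR-A_k\uR-\tfrac12A_k\uI(A_k\uR)^{-1}A_k\uI\geq cI\qquad\text{near $p$, outside }O.
\]
\item There are a connected open $W\subseteq W_0$ that meets $O$, a self-adjoint $S\in\HH$ satisfying the UCP in $W$, and $\mu,\mu'\in\C$ of modulus one, with these properties. In $W\setminus O$, the matrices $P=(\mu A_j)\uR$ and $Q=((\mu'A_k)^{-1})\uR$ are uniformly positive definite, and
\[
T=2S-SP^{-1}S-\tfrac14\abs{\mu+\mu'}^2Q^{-1}\geq0.
\]
Moreover, $T$ is uniformly positive definite in an open ball $B\subset W\cap D$.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{remark}[on option (c)]\label{rem:c}
Take $\mu=\mu'=1$, so that $Q^{-1}=A_k\uR+A_k\uI(A_k\uR)^{-1}A_k\uI$, and take $S=A_0\uR$. For $j=D$ and $j=0$, respectively, we get
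\begin{equation}\label{eq:T}
T=A_0\uR(A_D\uR)^{-1}(A_D\uR-A_0\uR)-A_0\uI(A_0\uR)^{-1}A_0\uI,\qquad T=A_0\uR-A_D\uR-A_D\uI(A_D\uR)^{-1}A_D\uI.
\end{equation}
The conditions in \cite[assumption 3.2(iv)]{GJZ26} imply the required positivity of these two matrices; for the first one use \cite[proposition 7.3]{GJZ26}. See also Remark~\ref{rem:contains}.

Other phases allow contrasts in the permittivity alone. Suppose that in $W$ we have $A_0=\gamma S_0$, with $S_0$ self-adjoint and satisfying the UCP, and with a constant $\abs\gamma=1$. Choose $\mu$ with $\re(\mu\gamma)>0$, and put $\mu'=\ol{\mu\gamma^2}$, $S=\re(\mu\gamma)S_0$, and $j=D$. Then $T=S-SP^{-1}S$, so (c) only asks that $(\mu(A_D-A_0))\uR$ be positive semidefinite, and uniformly positive definite in a ball.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$ be such that $A_D\uR\geq\alpha I$ and $A_D-A_0$ has spectral norm at most $\beta$. For any $C\in\mathcal A$,
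\[
D\subseteq C\quad\text{implies}\quad\TT_C(t)\geq0\text{ for all }t\geq\beta+\tfrac{\beta^2}{\alpha}.
\]
Under Assumption~\ref{ass}, for any $C\in\mathcal A$,
\[
\TT_C(t)\geq0\text{ for some }t>0\quad\text{implies}\quad D\subseteq C.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofmain}.
\end{proof}

Thus, without any a priori bounds,
\begin{equation}\label{eq:formula}
D^\bullet=\bigcap\{\,C\in\mathcal A\mid\TT_C(t)\geq0\text{ for some }t>0\,\}.
\end{equation}
If bounds are known, one value of $t$ suffices. The test-operators can be computed before the measurement.

\begin{corollary}\label{cor}
Let $A_0$ be Lipschitz and let $D$ be the closure of an open set. Assume that each $x\in\partial D^\bullet$ has arbitrarily small open neighbourhoods $W$ with $W\setminus D^\bullet$ connected. Assume also that near $x$, within $D^\bullet$, one of the following holds:
\begin{enumerate}[\rm(i)]
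\item $A_0$ and $A_D$ are scalar, $A_D$ is continuous, and $A_D\neq A_0$.
\item $A_D\uR-A_0\uR-\frac12A_0\uI(A_0\uR)^{-1}A_0\uI$ is uniformly positive definite.
\item $A_0\uR-A_D\uR-\kappa A_D\uI(A_D\uR)^{-1}A_D\uI$ is uniformly positive definite, where either $\kappa=1$, or $\kappa=\frac12$ and $A_D$ is continuous.
\end{enumerate}
Then \eqref{eq:formula} holds.
\end{corollary}
\begin{proof}
Given an approach region $O$, take $x\in W_0\cap\partial O$. By local connectedness, the complement of $O$ coincides with $D^\bullet$ near $x$. Now (i) gives option (a), the conditions with $\frac12$ give option (b), and $\kappa=1$ gives option (c) by \eqref{eq:T}.
\end{proof}

The topological hypothesis allows cusps, and in the plane it allows arbitrary Jordan curves.

\section{Invisible inclusions}\label{sec:sharp}

Options (a) and (b) of Assumption~\ref{ass} are optimal in the following sense.

\begin{theorem}\label{thm:sharp}\
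\begin{enumerate}[\rm(i)]
\item Let $\kappa<\frac12$, and let $(j,k)$ be $(0,D)$ or $(D,0)$. There are complex symmetric $A_0,A_D\in\HH$ such that $A_0$ is Lipschitz, $D^\bullet$ is a closed ball on which $A_D$ is smooth,
\[
A_j\uR-A_k\uR-\kappa A_k\uI(A_k\uR)^{-1}A_k\uI\geq cI\qquad\text{in $D^\bullet$ near all of }\partial D^\bullet
\]
for some $c>0$, and $\Lambda(A_D)=\Lambda(A_0)$. For $j=0$ one can take $A_0=I$.
\item Let $a_0\neq a_D$ be accretive and matched along $\nu$, let $p\in\Omega$, and let $A_0=a_0$. There is an $A_D\in\HH$ with $D\Subset\Omega$ and $\Lambda(A_D)=\Lambda(A_0)$ such that, near $p$, we have $D^\bullet=\{(x-p)\cdot\nu\leq0\}$ and $A_D=a_D$ in $D^\bullet$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proofsharp}.
\end{proof}

\section{Tools for the reconstruction method}\label{sec:tools}

In this section $C\subset\Omega$ is compact, and \eqref{eq:test} holds for some $t$. We fix a connected open $G\subseteq\Omega\setminus(C\cup D)$ and a non-empty open $\Gamma_0\subseteq\Gamma$. We assume that $G\cup\Gamma_0$ is relatively open in $\ol\Omega$, and that $A_0$ and $A_0^*$ satisfy the UCP there. Since \eqref{eq:test} persists for currents supported in $\Gamma_0$, we may assume $\Gamma_0=\Gamma$. Put
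\[
K=\Omega\setminus G,\qquad H_K=\{\,z\in H^1(\Omega)\mid z=0\text{ a.e.\ in }G\,\}.
\]
Poincar\'e's inequality holds in $H_K$. So for $A\in\HH$ and $\psi\in H^1(\Omega)$ there is a unique $E_A\psi\in\psi+H_K$ with
\[
\int_KA\nabla E_A\psi\cdot\ol{\nabla z}\di x=0\qquad\text{for all }z\in H_K,
\]
and $\norm{\nabla E_A\psi}_K\leq c\norm{\nabla\psi}_K$. Testing the equation for $z=E_A\psi-\psi$ with $\chi^2z$, for real $\chi\in C^\infty(\ol\Omega)$, gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\norm{\chi\nabla z}_\Omega\leq c\bigl(\norm{z\nabla\chi}_\Omega+\norm{\chi\nabla\psi}_K\bigr).
\end{equation}
The form $N_A(\psi,\phi)=\int_KA\nabla E_A\psi\cdot\ol{\nabla\phi}\di x$ does not change when elements of $H_K$ are added to $\psi$ or $\phi$. It follows that
\begin{equation}\label{eq:aless}
N_A(\psi,\phi)-N_{A'}(\psi,\phi)=\int_K(A-A')\nabla E_{A'}\psi\cdot\ol{\nabla E_{A^*}\phi}\di x.
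\end{equation}

The first lemma replaces the monotonicity inequalities. It eliminates the region $G$, which is where the skew-adjoint part of the background obstructs those inequalities.

\begin{lemma}\label{lem:pair}
Let $u=E_{A_0}u$. There are $w\in H^1(\Omega)$ and $F\in L^2(\Omega)^d$, with $F=0$ outside $C$ and
\[
\norm{\nabla w}_\Omega+\norm F_\Omega\leq c\norm{\nabla u}_C,
\]
such that $u_0=u+w$, $u_D=E_{A_D}u_0$, $J_0=A_0\nabla u_0+F$, and $J_D=A_D\nabla u_D$ satisfy
\begin{equation}\label{eq:pair}
\int_K(J_D-J_0)\cdot\ol{\nabla\phi}\di x=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
In particular, for all $\psi,\phi\in H^1(\Omega)$,
\begin{equation}\label{eq:key}
\abs{N_{A_D}(\psi,\phi)-N_{A_0}(\psi,\phi)}\leq c\norm{\nabla E_{A_0}\psi}_C\norm{\nabla\phi}_K.
\end{equation}
\end{lemma}
\begin{proof}
First let $u=u_f$. By \eqref{eq:test} and the Riesz theorem, there is an $F$ vanishing outside $C$, with $\norm F_\Omega\leq t\norm{\nabla u}_C$, such that $\inner{\Theta f,g}=-\int_CF\cdot\ol{\nabla v_g}\di x$ for all $g$. Let $w\in H^1_\diamond(\Omega)$ solve
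\[
\int_\Omega(A_0\nabla w+F)\cdot\ol{\nabla\phi}\di x=0\qquad\text{for all }\phi\in H^1(\Omega).
\]
Then $\inner{w,g}=\int_\Omega A_0\nabla w\cdot\ol{\nabla v_g}\di x=\inner{\Theta f,g}$. So $u_0$ and $u_f^{A_D}$ have the same Cauchy data on $\Gamma$, and they solve the same equation in $G$. By the UCP they agree in $G$, hence $u_D=u_f^{A_D}$. Both $J_0$ and $J_D$ integrate against $\ol{\nabla\phi}$ over $\Omega$ to $\inner{f,\phi}$, and they agree in $G$. This proves \eqref{eq:pair}.

Next, for a general $u=E_{A_0}u$, we claim that $\nabla u|_K$ is an $L^2(K)$-limit of fields $\nabla u_{f_n}|_K$. Let $\Psi\in L^2(K)^d$ be orthogonal to all $\nabla u_f|_K$, and let $v\in H^1_\diamond(\Omega)$ solve $\int_\Omega A_0^*\nabla v\cdot\ol{\nabla\phi}\di x=\int_K\Psi\cdot\ol{\nabla\phi}\di x$ for all $\phi\in H^1(\Omega)$. Taking $\phi=u_f$ shows that $v|_\Gamma=0$, so $v\in H_K$ by the UCP for $A_0^*$. Taking $\phi=u$ then shows that $\Psi$ is orthogonal to $\nabla u|_K$, which proves the claim.

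The corresponding $w_n$ and $F_n$ are bounded. Since \eqref{eq:pair} is linear and continuous in $(\nabla u|_K,w,F)$, weak limits along a subsequence have the stated properties.

Finally, take $u=E_{A_0}\psi$. Then $u_D=E_{A_D}\psi+E_{A_D}w$, and \eqref{eq:key} follows from \eqref{eq:pair}.
\end{proof}

Fix $p\in\Omega\setminus C$. We call a sequence $(\psi_n)$ in $C_c^\infty(\Omega)$ \emph{concentrating} if its supports shrink to $p$ and $\norm{\nabla\psi_n}_K$ is bounded.

\begin{lemma}\label{lem:conc}
Let $(\psi_n)$ and $(\phi_n)$ be concentrating, and let $A\in\HH$.
\begin{enumerate}[\rm(i)]
\item $\norm{\nabla E_A\psi_n}_{K\setminus B(p,r)}\to0$ for each $r>0$.
\item $N_{A_D}(\psi_n,\phi_n)-N_{A_0}(\psi_n,\phi_n)\to0$.
\item If $A(x)\to a$ as $x\to p$ in $K$, with $a$ accretive, then $N_A(\psi_n,\phi_n)-N_a(\psi_n,\phi_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fields $\nabla\psi_n|_K$ tend weakly to zero in $L^2(K)^d$. Hence $E_A\psi_n-\psi_n$ tends to zero weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$, and \eqref{eq:cacc} gives (i). Combining (i) with \eqref{eq:key} gives (ii), and combining it with \eqref{eq:aless} gives (iii).
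\end{proof}

In the next lemma, $e_d$ is the last unit vector and $\R^{d-1}$ is identified with $e_d^\perp$.

\begin{lemma}\label{lem:packet}
Suppose that $p=0$, that $K\subseteq\{x_d\leq M\abs x^2\}$, and that $K$ has positive measure in each neighbourhood of $0$. Let $\zeta=\I\xi+\lambda e_d$ with $\xi\in\R^{d-1}$ and $\re\lambda>0$. Then there are a concentrating sequence $(\psi_n)$ and scalar functions $\gamma_n$ with
\[
\norm{\gamma_n}_K=1\qquad\text{and}\qquad\norm{\nabla\psi_n-\gamma_n\zeta}_K\to0.
\]
\end{lemma}
\begin{proof}
The phase $\varphi(x)=\zeta\cdot x-(M\re\lambda+1)\abs x^2$ satisfies $\re\varphi\leq-\abs x^2$ in $K$. Let $\chi_n\in C_c^\infty(B(0,1/n))$ equal $1$ near $0$, and put
\[
\gamma_n=\chi_ne^{\tau\varphi}/\norm{\chi_ne^{\tau\varphi}}_K,\qquad\psi_n=\gamma_n/\tau.
\]
Then $\nabla\psi_n-\gamma_n\zeta$ is the sum of $\gamma_n(\nabla\varphi-\zeta)$, which has norm $O(1/n)$, and a term containing $\nabla\chi_n$. On $K\cap\supp\nabla\chi_n$ we have $\re\varphi\leq-c_n<0$. On a subset of $K$ of positive measure we have $\chi_n=1$ and $\re\varphi\geq-c_n/2$. So the second term has norm below $1/n$ when $\tau=\tau_n$ is large.
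\end{proof}

For accretive $a$ and $\xi\in\R^{d-1}\setminus\{0\}$, consider the equation $a\zeta\cdot\zeta=0$ for $\zeta=\I\xi+\lambda e_d$. It has no purely imaginary root $\lambda$. By homotopy to $I$, it has exactly one root $\lambda_a(\xi)$ with positive real part. This root is simple, hence analytic, and it is positively homogeneous of degree one. Let $\zeta_a(\xi)$ be the corresponding vector. The \emph{surface impedance} is
\begin{equation}\label{eq:imp}
Z_a(\xi)=a\zeta_a(\xi)\cdot e_d=r_a(\xi)+\I a\ua\xi\cdot e_d,\qquad r_a(\xi)=a_{dd}\lambda_a(\xi)+\I a\us\xi\cdot e_d.
\end{equation}
The quadratic equation shows that $r_a$ is even and that $r_a(\xi)^2=\delta_a(e_d,\xi)$. Separating even and odd parts, we see that $Z_{a_0}=Z_{a_D}$ implies that $a_0$ and $a_D$ are matched along $e_d$. We also have $\zeta_{a\uT}=\zeta_a$ and $Z_{a\uT}(-\xi)=Z_a(\xi)$.

The last tool provides localized potentials under finitely many constraints. For self-adjoint $S\in\HH$ and $F\in L^2(\Omega)^d$, let $h_F\in H^1_\diamond(\Omega)$ solve $\int_\Omega S\nabla h_F\cdot\ol{\nabla\phi}\di x=\int_\Omega F\cdot\ol{\nabla\phi}\di x$ for all $\phi\in H^1(\Omega)$. Fields on subsets are extended by zero.

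\begin{lemma}\label{lem:locpot}
Let $S$ satisfy the UCP in a connected open $W'\Subset\Omega$, and let $B,B_0\Subset W'$ be open balls with disjoint closures. Let $X\subseteq L^2(B_0)^d$ be a closed subspace of finite codimension. Then there is no $c$ such that $\norm{\nabla h_g}_B\leq c\norm{\nabla h_g}_{\Omega\setminus W'}$ for all $g\in X$.
\end{lemma}
\begin{proof}
Suppose there is such a $c$. By the Riesz theorem, for each $F\in L^2(B)^d$ there is an $F'\in L^2(\Omega\setminus W')^d$, depending linearly on $F$, such that
\[
0=\int_\Omega\nabla h_g\cdot\ol{(F-F')}\di x=\int_{B_0}g\cdot\ol{\nabla h_{F-F'}}\di x\qquad\text{for all }g\in X.
\]
Hence $\nabla h_{F-F'}=0$ in $B_0$ for all $F$ in a subspace of finite codimension. For such $F$, the UCP shows that $h_{F-F'}$ is constant in the connected set $W'\setminus\ol B$.

Take a ball $B'$ with $B\Subset B'\Subset W'$, and a solution $\phi\in H^1(B')$ of $\nabla\cdot(S\nabla\phi)=0$. Since $h_{F-F'}$ minus a constant has compact support in $B'$,
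\[
\int_BF\cdot\ol{\nabla\phi}\di x=\int_{B'}S\nabla h_{F-F'}\cdot\ol{\nabla\phi}\di x=0.
\]
So the fields $\nabla\phi|_B$ span a finite-dimensional space. This is impossible, because the Dirichlet data of $\phi$ are arbitrary and, by the UCP, $\nabla\phi|_B$ determines $\phi$ up to a constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $D\subseteq C$ and $w=u_f^{A_D}-u_f$. The weak formulations give $\norm{\nabla w}_\Omega\leq\frac\beta\alpha\norm{\nabla u_f}_C$ and
\[
\inner{\Theta f,g}=\int_\Omega A_0\nabla w\cdot\ol{\nabla v_g}\di x=-\int_C(A_D-A_0)\nabla(u_f+w)\cdot\ol{\nabla v_g}\di x.
\]
Thus \eqref{eq:test} holds for $t\geq\beta+\beta^2/\alpha$.

For the converse, suppose that \eqref{eq:test} holds and $D\not\subseteq C$. Let $G$ be the component of $\Omega\setminus(C\cup D)$ adjacent to $\partial\Omega$. Then Section~\ref{sec:tools} applies, and $K\Subset\Omega$. The connected set $\Omega\setminus C$ contains both $G$ and a point of $D$. Hence it contains a point of $\partial G$, which must lie in $D$. Let $W_0\Subset\Omega\setminus C$ be a ball around that point, and let $O$ be a component of $W_0\setminus D^\bullet$ that meets $G$. Then $O\subseteq G$, so
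\[
W_0\cap K\subseteq W_0\setminus O.
\]
We derive a contradiction from each option of Assumption~\ref{ass}(ii).

In Cases 1 and 2 we choose coordinates in which the contact point is $p=0$ and its normal is $e_d$. The exterior ball gives $K\subseteq\{x_d\leq M\abs x^2\}$ for some $M$. Since $0\in\partial D^\bullet\subseteq D$, the set $K$ has positive measure in each neighbourhood of $0$. So Lemma~\ref{lem:packet} applies. Elements of $H_K$ have compact support in $\Omega$. Therefore, for a constant antisymmetric matrix $R$,
\begin{equation}\label{eq:null}
\int_KR\nabla\psi\cdot\ol{\nabla\phi}\di x\quad\text{is unchanged when elements of $H_K$ are added to $\psi$ or $\phi$.}
\end{equation}

\subsection*{Case 1: option (a)}

Let $a_0,a_D$ be the inner limits, and put $Y=a_D-a_0$. We show that $a_0$ and $a_D$ are matched along $e_d$. By Lemma~\ref{lem:conc} and \eqref{eq:aless},
\begin{equation}\label{eq:L}
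\int_KY\nabla E_{a_0}\psi_n\cdot\ol{\nabla E_{a_D^*}\phi_n}\di x\to0\qquad\text{for all concentrating }(\psi_n),(\phi_n).
\end{equation}
Suppose first that $Y\us=0$. Use Lemma~\ref{lem:packet} with $\zeta=\I\xi+e_d$, and take $\phi_n=\psi_n$. Then \eqref{eq:null} and \eqref{eq:L} give $0=Y\zeta\cdot\ol\zeta=-2\I Ye_d\cdot\xi$ for all $\xi\in\R^{d-1}$. Hence $Ye_d=0$, and the limits are matched.

From now on $Y\us\neq0$. We use the following estimate for accretive $a$ and $\psi\in C_c^\infty(\Omega)$. If $\norm z_{\supp\psi}\leq L\norm{\nabla z}_\Omega$ for all $z\in H_K$, then integration by parts gives
\begin{equation}\label{eq:corr}
\norm{\nabla(E_a\psi-\psi)}_K\leq cL\norm{\nabla\cdot(a\nabla\psi)}_K.
\end{equation}
We will rescale by $y=(x-x_n)/r_n$, multiplying functions by the factor that preserves their Dirichlet integrals. Both \eqref{eq:L} and \eqref{eq:corr} keep their form under such rescalings. Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ in $B(0,\frac12)$.

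\smallskip\noindent\emph{Step 1: $K$ has positive upper density at $0$.}
Call a ball \emph{full} if $K$ occupies at least half of its measure. We claim that there is an integer $\ell$ with the following property. For each full ball $B(x,r)$ with $\abs x+\ell r\leq1/\ell$, there is a full ball $B(x',2r)$ with $\abs{x'-x}\leq\ell r$.

Otherwise, for each $n$, there is a full ball $B(x_n,r_n)$ for which the property fails with $\ell=n$. Rescale it to the unit ball, and let $K_n$ be the image of $K$. Each $z\in H_{K_n}$ vanishes on at least half of every ball of radius $2$ with centre in $B(0,n)$. Applying Poincar\'e's inequality on these balls and integrating over the centres, we see that \eqref{eq:corr} holds for $\psi\in C_c^\infty(B(0,n))$, with $L$ independent of $n$.

For a unit vector $\xi\in\R^d$ and $0<\epsilon<1$, put
\[
\rho(y)=\exp\bigl(\I\epsilon\xi\cdot y-\epsilon^2\sqrt{1+\abs y^2}\bigr),\qquad\psi_n(y)=\chi(y/n)\rho(y),\qquad m_n=\norm\rho_{K_n}.
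\]
For fixed $\epsilon$, the numbers $m_n$ are bounded. They are also bounded away from zero, because the unit ball is full. In the original variables, $(\psi_n)$ is concentrating. Moreover,
\[
\norm{\nabla\psi_n-\I\epsilon\xi\rho}_{K_n}+\norm{\nabla^2\psi_n}_{K_n}\leq c\epsilon^2m_n+o(1)\qquad\text{as }n\to\infty,
\]
with $c$ independent of $\epsilon$. Now \eqref{eq:corr} and \eqref{eq:L}, with $\phi_n=\psi_n$, give $\epsilon^2\abs{Y\xi\cdot\xi}\leq c\epsilon^3$. Letting $\epsilon\to0$ yields $Y\us=0$. This contradiction proves the claim.

By the Lebesgue density theorem, there are full balls $B(x,r)$ with $\abs x+r$ arbitrarily small. Starting from one of them, apply the claim repeatedly until the radius $r'$ is at least $\abs x$. Then $r'\leq2\max\{\abs x,r\}$, and the last full ball lies in $B(0,(\ell+2)r')$. We obtain a sequence $r_n\to0$ with
\[
\abs{K\cap B(0,(\ell+2)r_n)}\geq\tfrac12\abs{B(0,r_n)}.
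\]
From now on put $K_n=K/r_n$. Along a subsequence, the characteristic functions of $K_n$ converge weak-$*$ in $L^\infty(\R^d)$ to a function $\theta$ with
\[
\theta\geq0,\qquad\theta\not\equiv0,\qquad\theta=0\text{ in }\{y_d>0\}.
\]

\smallskip\noindent\emph{Step 2: an identity in the half-space.}
For $l\in\{0,D\}$ write $\zeta_l=\zeta_{a_l}$ and $\lambda_l=\lambda_{a_l}$. For $b_0,b_D\in C_c^\infty(\R^{d-1}\setminus\{0\})$, put
\[
u(y)=\int b_0(\xi)e^{\zeta_0(\xi)\cdot y}\di\xi,\qquad v(y)=\int b_D(\eta)e^{\zeta_D(\eta)\cdot y}\di\eta.
\]
These functions and all their derivatives decrease rapidly in $\{y_d\leq1\}$. They satisfy $\nabla\cdot(a_0\nabla u)=0$ and $\nabla\cdot(a_D^*\nabla\ol v)=0$.

Let $R_n=r_n^{-1/4}$, $\psi_n=\chi(\cdot/R_n)u$, and $\phi_n=\chi(\cdot/R_n)\ol v$. For large $n$ we have $K_n\cap B(0,R_n)\subseteq\{y_d\leq1\}$. So both sequences are concentrating in the original variables, and \eqref{eq:corr} holds with $L=cR_n$. The residuals of $\psi_n$ and $\phi_n$ in their equations, measured on $K_n$, decay faster than any power of $R_n$. Hence the operators $E$ can be omitted in \eqref{eq:L}, and in the limit
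\begin{equation}\label{eq:half}
\int_{\R^d}\theta\,Y\nabla u\cdot\nabla v\di y=0.
\end{equation}

\smallskip\noindent\emph{Step 3: the impedances agree.}
Suppose that $Z_{a_0}(\xi_0)\neq Z_{a_D}(\xi_0)$ for some $\xi_0\neq0$. Put
\[
m(\xi,\eta)=Y\zeta_0(\xi)\cdot\zeta_D(\eta),\qquad s_0=\lambda_0(\xi_0)+\lambda_D(-\xi_0).
\]
We have $\zeta_0(\xi_0)+\zeta_D(-\xi_0)=s_0e_d$, and each of the two vectors is null for its own matrix. Therefore
\[
m(\xi_0,-\xi_0)=s_0\bigl(Z_{a_D}(\xi_0)-Z_{a_0}(\xi_0)\bigr)\neq0.
\]
The function $s(\tau,\omega)=\tau\lambda_0(\xi_0)+\lambda_D(\omega-\tau\xi_0)$ is holomorphic near $(1,0)$, and $s(\tau,0)=\tau s_0$. Choose a small $\varrho>0$ and a small ball $U\subset\R^{d-1}$ around $0$. Then $\re s\geq c>0$ in a neighbourhood of $\{\abs{\tau-1}\leq\varrho\}\times\ol U$, and $m(\tau\xi_0,\omega-\tau\xi_0)\neq0$ there when $\tau$ is real. For $b\in C_c^\infty(U)$, define
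\[
\mathcal I(\tau,b)=\int_{\R^d}\theta(y)\int_Ub(\omega)e^{\I\omega\cdot y'+s(\tau,\omega)y_d}\di\omega\di y,\qquad y=(y',y_d).
\]
Integration by parts shows that the inner integral decreases rapidly in $\{y_d\leq0\}$, uniformly in $\tau$. So $\mathcal I(\cdot,b)$ is holomorphic.

For real $\tau$, take $b_D(\eta)=b(\eta+\tau\xi_0)/m(\tau\xi_0,\eta)$ in \eqref{eq:half}, and let $b_0$ run through a non-negative approximation of the Dirac mass at $\tau\xi_0$. Dominated convergence gives $\mathcal I(\tau,b)=0$. By analyticity, this holds for all $\abs{\tau-1}\leq\varrho$.

Shrink $U$ if necessary, and let $\sigma\in\C$ be close to $s_0$. By Rouch\'e's theorem, for $\omega\in U$ the function $s(\cdot,\omega)-\sigma$ has exactly one zero in $\abs{\tau-1}<\varrho$, and none on the circle. The residue theorem gives
\[
e^{\sigma y_d}=\frac1{2\pi\I}\oint_{\abs{\tau-1}=\varrho}e^{s(\tau,\omega)y_d}\frac{\partial_\tau s(\tau,\omega)}{s(\tau,\omega)-\sigma}\di\tau.
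\]
With $\check b(y')=\int b(\omega)e^{\I\omega\cdot y'}\di\omega$, it follows that
\[
\int_{\R^d}\theta(y)\check b(y')e^{\sigma y_d}\di y=\frac1{2\pi\I}\oint_{\abs{\tau-1}=\varrho}\mathcal I\Bigl(\tau,\frac{b\,\partial_\tau s(\tau,\cdot)}{s(\tau,\cdot)-\sigma}\Bigr)\di\tau=0.
\]
The left-hand side is holomorphic in $\re\sigma>0$, so it also vanishes at $\sigma=1$. Choose $b\neq0$ with $\check b\geq0$. Since $\check b$ is analytic, it is positive almost everywhere, and we get $\theta=0$. This contradicts Step 1.

Hence $Z_{a_0}=Z_{a_D}$, and the inner limits are matched, contrary to option (a).

\subsection*{Case 2: option (b)}

Let $a$ be the inner limit of $A_k$. There is a constant self-adjoint matrix $S$ with
\[
S>a\uR+\tfrac12a\uI(a\uR)^{-1}a\uI\qquad\text{and}\qquad A_j\uR\geq S\ \text{ in $K$ near }0.
\]
The matrix $\sigma=S\us$ is real and positive definite, while $S\ua$ has imaginary entries. Fix a unit vector $\xi\in\R^{d-1}$, and let $\Pi$ be the real plane spanned by $\xi$ and $e_d$.

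Take $(\psi_n)$ from Lemma~\ref{lem:packet} with $\zeta=\zeta_a(\xi)$, and put $\lambda=\lambda_a(\xi)$. Since $a\zeta\cdot\zeta=0$, the antisymmetric matrix $R=(a\zeta\otimes\ol\zeta-\ol\zeta\otimes a\zeta)/\abs\zeta^2$ satisfies $R\zeta=a\zeta$. By \eqref{eq:null},
\[
\norm{\nabla(E_a\psi_n-\psi_n)}_K\leq c\norm{(a-R)\nabla\psi_n}_K\to0.
\]
Together with Lemma~\ref{lem:conc} and $\zeta+\ol\zeta=2\re\lambda\,e_d$, this gives
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}N_{A_j}(\psi_n,\psi_n)=\lim_{n\to\infty}N_a(\psi_n,\psi_n)=a\zeta\cdot\ol\zeta=2\re\lambda\,Z_a(\xi).
\end{equation}

Let $e,e'$ be a $\sigma$-orthonormal basis of $\Pi$. Define a self-adjoint antisymmetric matrix $H$ by
\[
H\eta\cdot\ol\eta=S\ua\eta\cdot\ol\eta+2\im\bigl[(\sigma e\cdot\eta)\ol{(\sigma e'\cdot\eta)}\bigr],\qquad\eta\in\C^d.
\]
Bessel's inequality shows that $H\leq S$. For one of the two orderings of $e,e'$, a direct computation gives
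\[
H\zeta\cdot\ol\zeta=2\re\lambda\,\bigl(\delta_\sigma(e_d,\xi)^{1/2}+\I S\ua\xi\cdot e_d\bigr).
\]
With $u_n=E_{A_j}\psi_n$, Lemma~\ref{lem:conc}(i) and \eqref{eq:null} yield
\[
\re N_{A_j}(\psi_n,\psi_n)=\int_KA_j\uR\nabla u_n\cdot\ol{\nabla u_n}\di x\geq\int_KH\nabla u_n\cdot\ol{\nabla u_n}\di x-o(1)=H\zeta\cdot\ol\zeta-o(1).
\]
Compare this with \eqref{eq:limit}, divide by $2\re\lambda$, and add the resulting inequalities for $\xi$ and $-\xi$. The odd terms cancel, leaving $\re r_a(\xi)\geq\delta_\sigma(e_d,\xi)^{1/2}$. Hence
\begin{equation}\label{eq:det}
\abs{\delta_a(e_d,\xi)}\geq\delta_\sigma(e_d,\xi).
\end{equation}

On the other hand, let $\sigma_\Pi$ and $\sigma_0+\I\tau_0$ be the $2\times2$ matrices of the forms $\sigma$ and $a\us$ in the basis $e_d,\xi$, with $\sigma_0$ and $\tau_0$ real. For $x,y\in\Pi$ we have
\[
a\uI(a\uR)^{-1}a\uI x\cdot x\geq2\re(a\uI x\cdot y)-a\uR y\cdot y.
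\]
Maximizing over $y$ shows that $\sigma_\Pi>\sigma_0+\frac12\tau_0\sigma_0^{-1}\tau_0$. If $t_1,t_2$ are the eigenvalues of $\sigma_0^{-1}\tau_0$, which are real, then
\[
\delta_\sigma(e_d,\xi)=\det\sigma_\Pi>\det\sigma_0\prod_{l=1}^2\bigl(1+\tfrac12t_l^2\bigr)\geq\det\sigma_0\prod_{l=1}^2\abs{1+\I t_l}=\abs{\delta_a(e_d,\xi)}.
\]
This contradicts \eqref{eq:det}.

\subsection*{Case 3: option (c)}

Here $W\Subset\Omega\setminus C$ meets $G$, and the matrix inequalities hold in $W\cap K$. After shrinking $B$, choose a connected open $W'\Subset W$ and a ball $B_0\subset G$ as in Lemma~\ref{lem:locpot}. Put $V=K\cap(W\setminus W')$. Fix a smooth real $\chi$ that vanishes near $\ol{W'}$ and equals $1$ outside a compact subset of $W$.

For small $\epsilon>0$, cover $\supp\nabla\chi$ by finitely many non-overlapping cubes of side $\epsilon$ contained in $W\setminus\ol{W'}$. Let $X\subseteq L^2(B_0)^d$ consist of those $g$ for which, with $h=h_g$, both $E_{A_0}h-h$ and $E_{A_D}h-h$ have mean zero on each cube. Then $X$ is closed and has finite codimension. Fix $g\in X$, note that $h=E_Sh$, and put
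\[
\mathcal E=\norm{\nabla E_{A_0}h}_V+\norm{\nabla E_{A_D}h}_V,\qquad\mathcal R=\epsilon\mathcal E+\norm{\nabla h}_{K\setminus W'}.
\]
All constants below are independent of $\epsilon$ and $g$. By \eqref{eq:cacc} and Poincar\'e's inequality on the cubes,
\begin{equation}\label{eq:far}
\norm{\nabla E_{A_0}h}_{K\setminus W}+\norm{\nabla E_{A_D}h}_{K\setminus W}\leq c\mathcal R.
\end{equation}
Apply Lemma~\ref{lem:pair} to $u=E_{A_0}h$, and put $\tilde h=E_Su_0=h+E_Sw$. Since $C\subseteq K\setminus W$, we get
\begin{equation}\label{eq:close}
\norm F_K+\norm{\nabla(\tilde h-h)}_K+\sum_{l\in\{0,D\}}\norm{\nabla(u_l-E_{A_l}h)}_K\leq c\mathcal R.
\end{equation}

The functions $u_0$, $u_D$, and $\tilde h$ differ by elements of $H_K$. By \eqref{eq:pair}, the six integrals $\int_KJ_l\cdot\ol{\nabla v}\di x$, with $l\in\{0,D\}$ and $v\in\{u_0,u_D,\tilde h\}$, are therefore equal. Put $\mu_*=\frac12(\mu+\mu')$. Since also $\tilde h=E_S\tilde h$, the function
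\[
q=\re\Bigl[\mu J_j\cdot\ol{\nabla u_j}+\mu'J_k\cdot\ol{\nabla u_k}-2\mu_*J_k\cdot\ol{\nabla\tilde h}-2S\nabla\tilde h\cdot\ol{\nabla(u_j-\tilde h)}\Bigr]
\]
has integral zero over $K$. By \eqref{eq:far} and \eqref{eq:close}, $\int_{K\setminus W}\abs q\di x\leq c\mathcal R^2$. In $K\cap W$ we have $F=0$, and completing squares gives
\[
q=\bigl\lvert P^{1/2}\nabla u_j-P^{-1/2}S\nabla\tilde h\bigr\rvert^2+\bigl\lvert Q^{1/2}J_k-\ol{\mu_*}Q^{-1/2}\nabla\tilde h\bigr\rvert^2+T\nabla\tilde h\cdot\ol{\nabla\tilde h}.
\]
All three terms are non-negative, so each has integral at most $c\mathcal R^2$ over $K\cap W$.

The last term gives $\norm{\nabla\tilde h}_B\leq c\mathcal R$. Since $\norm{\nabla\tilde h}_V\leq c\mathcal R$, the first two terms give $\norm{\nabla u_0}_V+\norm{\nabla u_D}_V\leq c\mathcal R$. Using \eqref{eq:close} again, we obtain
\[
\norm{\nabla h}_B+\mathcal E\leq c\bigl(\epsilon\mathcal E+\norm{\nabla h}_{K\setminus W'}\bigr).
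\]
For small $\epsilon$ the term $c\epsilon\mathcal E$ can be absorbed. The resulting estimate contradicts Lemma~\ref{lem:locpot}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}\label{rem:contains}
Case 3 uses only the standing hypotheses of Section~\ref{sec:tools}, and does not use $K\Subset\Omega$. So the UCP for $A_0$ and $A_0^*$ is needed only along a path from $\Gamma$ to the inclusion.

The proofs in \cite{GJZ26} work in a connected relatively open set $U$ that meets $\Gamma$ and avoids $C$. There, $A_0$ is self-adjoint in $U\setminus D$, and one of the two contrast conditions of that paper holds in $U\cap D$. Take for $G$ a component of $(U\cap\Omega)\setminus D$ adjacent to $\Gamma$, take a connected open $W\Subset U\cap\Omega$ that meets $G$ and contains a ball of definiteness, and use \eqref{eq:T}. Case 3 then shows that our test rejects $C$. Thus it covers these configurations under the same hypothesis as in \cite{GJZ26}, namely the UCP for $A_0\uR$ only.
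\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:proofsharp}

\begin{lemma}\label{lem:stretch}
Let $B\Subset\Omega$ be a ball and let $a$ be accretive. Let $\Phi\colon\R^d\to\C^d$ and $g\colon\R^d\to\R$ be Lipschitz, with $\Phi(x)=x$ and $g(x)=0$ outside $B$, and with invertible Jacobian matrix $\Phi'$. For a constant totally antisymmetric tensor $\omega$, put $\omega(q)_{lm}=\sum_n\omega_{lmn}q_n$. Suppose that
\[
A=\det(\Phi')\,(\Phi')^{-1}a\,((\Phi')^{-1})\uT+\omega(\nabla g)
\]
belongs to $\HH$. Then $A$ and $a$ have the same Dirichlet-to-Neumann map on $\partial B$.
\end{lemma}
\begin{proof}
Let $u$ be a polynomial with $\nabla\cdot(a\nabla u)=0$, and put $\tilde u=u\circ\Phi$. Then
\[
A\nabla\tilde u=\operatorname{adj}(\Phi')\,(a\nabla u)\circ\Phi+\omega(\nabla g)\nabla\tilde u.
\]
For smooth $\Phi$, the first term is divergence free by Piola's identity, which is algebraic and so holds for complex $\Phi$. For smooth $g$ and $\tilde u$, the second term is divergence free by antisymmetry. Mollification extends both facts to Lipschitz functions. Outside $B$ we have $\tilde u=u$ and $A=a$, so $\tilde u$ and $u$ have the same Cauchy data on $\partial B$.

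It remains to check that the traces of such $u$ are dense. We may assume that $B$ is the unit ball. On polynomials of degree at most $n$, the map $q\mapsto\nabla\cdot(a\nabla((1-\abs x^2)q))$ is injective, by uniqueness for the Dirichlet problem. It is therefore bijective. Hence every polynomial has the same trace as a polynomial solution.
\end{proof}

Consequently, exchanging $a$ and $A$ inside $B$ does not change the ND map on $\Gamma$, whatever the coefficient outside $B$ is.

For small $\epsilon>0$, choose a Lipschitz function $\eta\colon\R\to\R$ that is supported in $[-\epsilon,0]$ and smooth on $(-\infty,0]$, such that
\[
\eta(r)=r\text{ for small }r\leq0,\qquad\abs\eta\leq\epsilon,\qquad-\epsilon\leq\eta'\leq1.
\]

\subsection*{Part (i)}

After translation and scaling, let the unit ball $B$ satisfy $B\Subset\Omega$. Fix $0<\vartheta<\pi/2$, and put
\[
\rho(r)=r+(e^{\I\vartheta}-1)\eta(r-1),\qquad\Phi(x)=\rho(\abs x)\,x/\abs x.
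\]
Apply Lemma~\ref{lem:stretch} with $a=I$ and $g=0$. The radial and tangential eigenvalues of $A$ are
\[
(\rho/r)^{d-1}/\rho'\qquad\text{and}\qquad(\rho/r)^{d-3}\rho'.
\]
For small $\epsilon$, the ratio $\rho/r$ is close to $1$, and $\rho'$ is close to the segment from $1$ to $e^{\I\vartheta}$. Hence $A\in\HH$. At $r=1$, from the inside, the eigenvalues are $e^{-\I\vartheta}$ and $e^{\I\vartheta}$. There we have
\[
I-A\uR-\kappa A\uI(A\uR)^{-1}A\uI=(1-\cos\vartheta)\Bigl(1-\kappa\frac{1+\cos\vartheta}{\cos\vartheta}\Bigr)I,
\]
which is positive definite for small $\vartheta$, since $\kappa<\frac12$.

For $j=0$, take $A_0=I$ and $A_D=A$. For $j=D$, let $A_0$ equal $A$ in $B$ and be constant along rays outside $B$. Then let $A_D=I$ in $B$ and $A_D=A_0$ elsewhere.

\subsection*{Part (ii)}

Take coordinates with $p=0$ and $\nu=e_d$. Put
\[
b=\frac{(a_0-a_D)e_d}{(a_D)_{dd}},\qquad P_s=I+s\,b\otimes e_d\quad(0\leq s\leq1).
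\]
The number $\det P_1=1+b_d=(a_0)_{dd}/(a_D)_{dd}$ is not in $(-\infty,0]$, so all $P_s$ are invertible. Let $\tilde a=\det(P_1)P_1^{-1}a_0(P_1^{-1})\uT$.

The matrix $(P_1^{-1})\uT$ divides $e_d$ by $1+b_d$, and changes any vector by a multiple of $e_d$. It follows that
\[
\tilde ae_d=P_1^{-1}a_0e_d=a_De_d,\qquad\tilde a\ua e_d=a_0\ua e_d,\qquad\delta_{\tilde a}(e_d,\cdot)=\delta_{a_0}(e_d,\cdot).
\]
Since $a_D$ is matched with $a_0$, we obtain first $\tilde a\us e_d=a_D\us e_d$ and then $\tilde a\us=a_D\us$. Thus $R=a_D-\tilde a$ is antisymmetric, with $Re_d=0$. The tensor $\omega_{lmn}=R_{lm}\nu_n+R_{mn}\nu_l+R_{nl}\nu_m$ is totally antisymmetric and satisfies $\omega(e_d)=R$.

For $q\in\R^d$ near the segment $[0,e_d]$, let $a(q)$ be the matrix in Lemma~\ref{lem:stretch} with $a=a_0$, $\Phi'=I+b\otimes q$, and $\nabla g=q$. Then $a(0)=a_0$ and $a(e_d)=a_D$. We claim that $a(se_d)$ is accretive for $0\leq s\leq1$. Given $E\in\C^d\setminus\{0\}$, put $J=a_0E$ and
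\[
E_s=P_s\uT E=E+s(b\cdot E)e_d,\qquad J_s=a(se_d)E_s=(1+sb_d)J-sJ_db+sRE.
\]
Both vectors are affine in $s$. The first $d-1$ components of $E_s$ and the last component of $J_s$ do not depend on $s$. So $\re(J_s\cdot\ol{E_s})$ is affine in $s$. It is positive for $s=0$ and $s=1$, and the claim follows.

Finally, fix a cut-off $0\leq\chi(x')\leq1$ with small support and equal to $1$ near $0$. Put $g(x)=\chi(x')\eta(x_d)$ and $\Phi(x)=x+g(x)b$. Since $\nabla g$ stays within $O(\epsilon)$ of the segment $[0,e_d]$, the coefficient $A_D=a(\nabla g)$ belongs to $\HH$ for small $\epsilon$. It equals $a_0$ for $x_d>0$, and it equals $a_D$ near $0$ for $x_d<0$. Lemma~\ref{lem:stretch} gives $\Lambda(A_D)=\Lambda(A_0)$.\qed

\appendix
\section{Two limitations}\label{app}

\subsection*{The inner approach}

The inner approach of \cite{GJZ25} relies on $\Theta$ having a sign when the perturbation has one. This fails in non-self-adjoint backgrounds.

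Let $\Omega$ be the unit disc and $\Gamma=\partial\Omega$. Let $A_0$ have radial eigenvalue $1/s(r)$ and tangential eigenvalue $s(r)$, where $s$ is smooth, $\re s>0$, and $s=1$ for $r\leq\frac12$. Let $A_D=2I$ for $r<\frac12$, and $A_D=A_0$ elsewhere. With $\rho(r)=\exp(-\int_r^1s(\tau)\tau^{-1}\di\tau)$, the background solutions are $\rho^{\pm\abs n}e^{\I n\vartheta}$. Separation of variables shows that $\Theta$ has the eigenvalues
\[
-\frac2{\abs n}\,\frac{q^{\abs n}}{3+q^{\abs n}},\qquad q=\rho(\tfrac12)^2,\quad n\neq0.
\]
Here $\abs q<1$. If $\arg q$ is an irrational multiple of $\pi$, the arguments of these eigenvalues are dense in the circle. Then $(\mu\Theta)\uR$ is indefinite for every $\mu\neq0$, although $A_D-A_0=I$ in $D$.

\subsection*{The constant for measurable coefficients}

Let $A_0=I$ and let $D\subset\Omega$ be a closed ball. Take a periodic $\varphi\in W^{2,\infty}(\R)$ with $\abs{\varphi''}=1$ almost everywhere, and put $\phi_n(x)=n^{-2}\sum_l\varphi(nx_l)$. Let $A_n=(I+\I\nabla^2\phi_n)^{-1}$ in $D$, and $A_n=I$ elsewhere. In $D$ we have
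\[
I-A_n\uR-\kappa A_n\uI(A_n\uR)^{-1}A_n\uI=\tfrac12(1-\kappa)I.
\]
Let $0\leq\chi_n\leq1$ be smooth and supported in $D$, equal to $1$ at depth greater than $n^{-1/2}$, with $\abs{\nabla\chi_n}\leq cn^{1/2}$. The function $u_f$ is harmonic, so interior estimates show that $\tilde u=u_f+\I\chi_n\nabla\phi_n\cdot\nabla u_f$ satisfies
\[
\norm{A_n\nabla\tilde u-\nabla u_f}_\Omega\leq cn^{-1/4}\norm f_\Gamma.
\]
By coercivity, $\norm{\nabla(\tilde u-u_f^{A_n})}_\Omega$ obeys a bound of the same form. Since $\tilde u=u_f$ on $\Gamma$, we get $\Lambda(A_n)\to\Lambda(I)$ in operator norm.

So for measurable $A_D$ and $\kappa<1$, the condition in Corollary~\ref{cor}(iii) gives no lower bound on $\norm\Theta$, even for a fixed inclusion and fixed bounds. Whether such inclusions can be exactly invisible for $\frac12\leq\kappa<1$ remains open.

\end{document}
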